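\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[a4paper,margin=2.4cm]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{corl}[theo]{Corollary}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal B}
\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb P}
\newcommand{\case}[1]{\smallskip\noindent\emph{#1}}

\title[Random independent sets by induction]{Random independent sets in
triangle-free and linear Berge-$C_4$-free hypergraphs by induction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of the two main theorems of Yu and Zhang on random
independent sets in ordered hypergraphs. The first covers triangle-free
hypergraphs and yields $\chi_f(G)=O_r((d/\log d)^{1/r})$ when $G$ is
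$d$-degenerate and $(r+1)$-uniform. The second covers linear
Berge-$C_4$-free hypergraphs and yields
\[
\chi_f(G)\le(1+o_r(1))\left(\frac{rd}{\log d}\right)^{1/r}.
\]
Each proof is a single induction in which the first vertex is deleted or
contracted. No martingale, change of measure or moment computation is
needed. We obtain the first theorem exactly as stated, and the second with a
better constant and without uniformity.
\end{abstract}

\maketitle

\section{Introduction}

If every vertex of a sparse hypergraph asks to belong to a random independent
set with some probability, which requests can be met at once? For
triangle-free graphs, the benchmark is the theorem of Ajtai, Koml\'os and
Szemer\'edi~\cite{AKS}, as sharpened by Shearer~\cite{She}: average degree
$d$ guarantees an independent set of density $(1-o(1))\log d/d$.

Equal requests lead to the \emph{fractional chromatic number} $\chi_f(G)$,
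the least $k\ge1$ such that some random independent set contains each vertex
with probability at least $1/k$. Unequal requests are the \emph{local
demands} of Kelly and Postle~\cite{KP}. Martinsson and Steiner~\cite{MS}
proved a local-demand form of Shearer's bound. They also showed that
$\chi_f(G)\le(4+o(1))d/\log d$ for $d$-degenerate triangle-free graphs.
Allen, Dhawan and Noel~\cite{ADN} reached the coefficient $1$ for $C_4$-free
graphs. Kuang, Lin and Wang~\cite{KLW} did so for $K_{t,t}$-free graphs, and
lowered the triangle-free coefficient to $2.85$.

We now turn to hypergraphs. They are finite, their edges have at least two
vertices, and a vertex set is \emph{independent} when no edge lies inside it.
A \emph{Berge $C_\ell$} is a cyclic sequence $x_1,e_1,\dots,x_\ell,e_\ell$ of
distinct vertices and distinct edges in which each edge contains the two
vertices next to it. A hypergraph is \emph{linear} if it has no Berge $C_2$,
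and \emph{uncrowded} if it has no Berge $C_2$, $C_3$ or $C_4$. A
\emph{triangle} is a Berge $C_3$ in which none of $x_1,x_2,x_3$ lies in all
three edges. A hypergraph is \emph{$d$-degenerate} if, in some order, no
vertex comes last in more than $d$ edges.

The logarithmic gain for uncrowded hypergraphs goes back to Ajtai, Koml\'os,
Pintz, Spencer and Szemer\'edi~\cite{AKPSS}. Dhawan~\cite{Dha} proved a
fractional version for degenerate linear triangle-free hypergraphs by an
entropy argument. Yu and Zhang~\cite{YZ} removed linearity, and obtained the
coefficient $r^{1/r}$ for linear Berge-$C_4$-free hypergraphs. Independently,
Dhawan, Li, Methuku, Vo and Yuan~\cite{DLMVY} obtained this coefficient for
uncrowded hypergraphs and proved it optimal; they note that their argument
can be adapted to allow triangles. The upper bounds in~\cite{Dha,YZ,DLMVY}
come from following a random weight process through time. We show that the
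theorems of~\cite{YZ} follow from a direct induction on the number of
vertices.

\subsection{Main results}

We keep the notation of~\cite{YZ}. Let $G=(V,E)$ carry a total order $\prec$.
The last vertex of an edge $e$ is its \emph{head} $m(e)$, the one before it
is its \emph{neck} $m^*(e)$, and $e^-=e\setminus\{m(e)\}$ is its \emph{tail}.
Let $\B(v)$ be the set of edges with head $v$, and $E(x,v)$ the set of those
with neck $x$ and head $v$. The order is \emph{good} if, whenever $f\in E$
and $x\notin f$, at most one $v\in f$ has $E(x,v)\ne\varnothing$. For
\emph{activities} $a\colon V\to(0,\infty)$, set
\[
\Lambda_a(v)=\sum_{e\in\B(v)}a(m^*(e))
 \prod_{y\in e^-\setminus\{m^*(e)\}}\bigl(1-\ee^{-a(y)}\bigr),
\qquad
\Gamma_a(v)=\sum_{e\in\B(v)}\prod_{y\in e^-}a(y).
\]

\begin{theo}[{\cite[Theorem 1.1]{YZ}}]\label{thm:triangle}
Suppose that the order on $G$ is good, as is every order on a triangle-free
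hypergraph. For each $a\colon V\to(0,1)$, some random independent set $I$
satisfies
\[
\P(v\in I)\ge\bigl(1-\ee^{-a(v)}\bigr)
 \left(1+\frac{\Lambda_a(v)}{\log a(v)}\right)
\qquad\text{for all }v\in V.
\]
\end{theo}

\begin{theo}[{cf.~\cite[Theorem 1.2]{YZ}}]\label{thm:C4}
Let $r\ge1$ be an integer, $\eps\in(0,1)$ and $\delta=\eps^2/(2r+2)$. Suppose
that $G$ is an ordered linear Berge-$C_4$-free hypergraph whose edges have at
most $r+1$ vertices. For each $a\colon V\to(0,1)$, some random independent
set $I$ satisfies
\[
\P(v\in I)\ge(1-\eps)\min\bigl\{a(v),\,\delta\ee^{-\Gamma_a(v)}\bigr\}
\qquad\text{for all }v\in V.
\]
\end{theo}

In~\cite{YZ}, the second theorem is proved for $(r+1)$-uniform hypergraphs,
with $\delta$ of order $\eps^2/r^3$.

\subsection{Applications}

For completeness we include the consequences drawn
in~\cite[Corollaries 1.3--1.6]{YZ}. Given an $(r+1)$-uniform hypergraph and
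$w\colon V\to(0,\infty)$, write
\[
d_w(v)=\sum_{e\ni v}\ \prod_{y\in e\setminus\{v\}}
 \left(\frac{w(y)}{w(v)}\right)^{1/r}.
\]
Put $c_r=\frac r{r+1}(r(r+1))^{-1/r}$ and, for $x\ge0$,
\[
\ell_r(x)=\left(\frac{\log(x+3)}{r(r+1)(x+3)}\right)^{1/r},
\qquad
F_r(x)=\bigl(1-\ee^{-\ell_r(x)}\bigr)
 \left(1+\frac{x\ell_r(x)^r}{\log\ell_r(x)}\right).
\]

\begin{corl}\label{cor:triangle}
Let $G$ be triangle-free and $(r+1)$-uniform. For each $w$, some random
independent set has $\P(v\in I)\ge F_r(d_w(v))$ for all $v$, where
$F_r(x)\sim c_r(\log x/x)^{1/r}$ as $x\to\infty$. If $G$ is $d$-degenerate,
then $\chi_f(G)\le(c_r^{-1}+o_r(1))(d/\log d)^{1/r}$.
\end{corl}

\begin{corl}\label{cor:C4}
Let $G$ be linear, Berge-$C_4$-free and $(r+1)$-uniform, let $\eps\in(0,1)$,
and let $D$ be large in terms of $r$ and $\eps$. For each $w$, some random
independent set has
\[
\P(v\in I)\ge(1-\eps)\left(\frac{\log d_w(v)}{r\,d_w(v)}\right)^{1/r}
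\qquad\text{whenever }d_w(v)\ge D.
\]
If $G$ is $d$-degenerate, then $\chi_f(G)\le(1+o_r(1))(rd/\log d)^{1/r}$.
\end{corl}

\subsection{Proof overview}

Rejecting or accepting the first vertex leaves a smaller hypergraph of the
same kind, provided that edges of different sizes are allowed. We apply
induction to both hypergraphs and mix the two random sets.

For Theorem~\ref{thm:triangle}, the point is that the stated inequality is
its own induction hypothesis. This replaces the target-dependent modified
process, the comparison of measures and the supermartingales
of~\cite[Section 3]{YZ}.

For Theorem~\ref{thm:C4}, the induction hypothesis is a product with one
factor for each edge of $\B(v)$. To allow triangles, the factor of $e$
includes an allowance for each pair of its vertices that is joined by a path
of length two. There are trivially at most $\binom{|e|}2$ such pairs. A pair
joined through the first vertex is no longer joined once that vertex is
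deleted, and the released allowance pays for the triangle. This replaces the
recursion over all subsets of $\B(v)$ and the count of Berge triangles
in~\cite[Lemmas 4.1 and 2.4]{YZ}.

Several ingredients are borrowed. The reweighting~\eqref{eq:update} is one
step of the process of~\cite{MS}, extended to hypergraphs
in~\cite{YZ,DLMVY}. Indeed, unrolling our first induction gives the same
distribution as in~\cite{YZ}; it is the analysis that differs. Induction by
removing a vertex and its neighbors is Shearer's method~\cite{She}, and a
weighted form of it proves the local Shearer bound in~\cite{MS}. The quantity
$a(v)\sigma(v)$ of Section~\ref{sec:triangle} is an entropy minus an energy,
as in Johansson's method (see~\cite[Chapter 13]{MR} and~\cite{Dha}). The
product in Section~\ref{sec:C4} is modeled on the second-moment bounds
of~\cite{ADN,YZ}. The check that triangle-free hypergraphs have good orders,
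the rescaling at the end of Section~\ref{sec:C4}, and the deduction of the
corollaries follow~\cite{YZ}. None of these papers' results is assumed.

\subsection{Organization}

Section~\ref{sec:split} sets up the step shared by both inductions.
Theorems~\ref{thm:triangle} and~\ref{thm:C4} occupy
Sections~\ref{sec:triangle} and~\ref{sec:C4}, and the corollaries are deduced
in Section~\ref{sec:cor}.

\section{The first-vertex split and auxiliary lemmas}\label{sec:split}

Let $u$ be the first vertex of $G$, and let $N=\{y:\{u,y\}\in E\}$. Define
two smaller hypergraphs, with the order inherited from $G$:
\begin{align*}
G_0&=\bigl(V\setminus\{u\},\ \{e\in E:u\notin e\}\bigr),\\
G_1&=\bigl(V\setminus(N\cup\{u\}),\
 \{e\setminus\{u\}:e\in E,\ e\cap N=\varnothing\}\bigr).
\end{align*}
By the definition of $N$, the edges of $G_1$ have at least two vertices. So
every edge of $G_0$ or $G_1$ is $e\setminus\{u\}$ for some $e\in E$ with the
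same head and neck, and distinct edges lift in this way to distinct edges of
$G$. A Berge cycle or a violation of goodness therefore lifts to $G$. Hence
$G_0$ and $G_1$ inherit each of goodness, linearity and Berge-$C_4$-freeness.

Given activities $a$ and a number $q\in(0,1)$, we give $G_0$ and $G_1$ the
activities
\begin{equation}\label{eq:update}
a'(y)=\begin{cases}a(y)/(1-q),&y\in N,\\ a(y),&y\notin N.\end{cases}
\end{equation}
A subscript $i\in\{0,1\}$ on a quantity means that it is computed in
$(G_i,a')$ instead of $(G,a)$.

Let $I_0$ and $I_1$ be random independent sets of $G_0$ and $G_1$. Using an
independent coin, let $I=I_1\cup\{u\}$ with probability $q$, and $I=I_0$
otherwise. This set is independent in $G$: an edge inside $I_0$ would belong
to $G_0$, and an edge $e\subseteq I_1\cup\{u\}$ would miss $N$ and give the
edge $e\setminus\{u\}\subseteq I_1$ of $G_1$. Its marginals are
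\begin{equation}\label{eq:mix}
\P(v\in I)=\begin{cases}
q,&v=u,\\
(1-q)\P(v\in I_0),&v\in N,\\
(1-q)\P(v\in I_0)+q\,\P(v\in I_1),&\text{otherwise}.
\end{cases}
\end{equation}

Each theorem needs one further observation.

\begin{lemma}\label{lem:h}
The function $h(x)=\dfrac{1-\ee^{-x}}{x\log(1/x)}$ is positive and increasing
on $(0,1)$.
\end{lemma}

\begin{proof}
It is the positive increasing function $(\ee^x-1)/x$ divided by
$\ee^x\log(1/x)$. The latter is positive and has derivative
$\ee^x(\log(1/x)-1/x)<0$.
\end{proof}

Call two distinct vertices $y,z$ \emph{linked} if there are a third vertex
$x$ and distinct edges $f\supseteq\{y,x\}$ and $g\supseteq\{x,z\}$. Let
$t(e)$ be the number of linked pairs contained in the edge $e$.

\begin{lemma}\label{lem:linked}
Let $G$ be linear and Berge-$C_4$-free.
\begin{enumerate}
\item Every edge $e$ of $G_0$ has $t_0(e)\le t(e)-\binom{|e\cap N|}2$, and
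every edge $e$ of $G$ missing $N$ has $t_1(e\setminus\{u\})\le t(e)$.
\item A vertex $v\notin N$ lies in at most one edge of $G_0$ that meets $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
By lifting, a pair linked in $G_0$ or $G_1$ is linked in $G$. Two vertices of
$N$ are linked in $G$ through $u$. They are not linked in $G_0$, since the
two links would form a Berge $C_4$. This gives (1). Two edges as in (2) would
meet $N$ in different vertices, by linearity, and would link those vertices
in $G_0$ through $v$.
\end{proof}

\section{Proof of Theorem~\ref{thm:triangle}}\label{sec:triangle}

If an order is not good, there are an edge $f$, vertices $x\notin f$ and
$y\prec z$ in $f$, and edges $g\in E(x,y)$ and $g'\in E(x,z)$. Here
$z\notin g$, as $z$ comes after the head of $g$, and $y\notin g'$, as $y$
lies strictly between the neck and head of $g'$. So $f,g,g'$ form a triangle.
Thus triangle-free hypergraphs have only good orders.

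Now let the order be good, and put $\sigma(v)=\log(1/a(v))-\Lambda_a(v)$. We
prove by induction on $|V|$ that, for all $a\colon V\to(0,\infty)$, some
random independent set satisfies
\begin{equation}\label{eq:goal}
\P(v\in I)\ge h(a(v))\,a(v)\,\sigma(v)\qquad\text{whenever }a(v)<1.
\end{equation}
The right side is exactly the bound in the theorem.

There is nothing to prove if $V=\varnothing$. Otherwise split $G$ with
$q=1-\ee^{-a(u)}$, take $I_0$ and $I_1$ from the induction hypothesis, and
form $I$ as in Section~\ref{sec:split}. Since $\{u,y\}\in E(u,y)$ for
$y\in N$, goodness gives
\begin{equation}\label{eq:one}
|e\cap N|\le1\qquad\text{for every edge $e$ of }G_0.
\end{equation}
Fix $v$ with $a(v)<1$.

\case{Case 1: $v=u$.} Here $\Lambda_a(u)=0$, so both sides
of~\eqref{eq:goal} equal $q$.

\case{Case 2: $v\in N$.} We may assume $\sigma(v)>0$. Passing to $(G_0,a')$
lowers $\log(1/a(v))$ by $a(u)$. It lowers $\Lambda_a(v)$ by at least as
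much: the term $a(u)$ of the edge $\{u,v\}$ disappears, and the surviving
terms are unchanged because their tails miss $N$ by~\eqref{eq:one}. Hence
$\sigma_0(v)\ge\sigma(v)>0$, which forces $a'(v)<1$. By~\eqref{eq:mix},
induction and Lemma~\ref{lem:h},
\[
\P(v\in I)\ge(1-q)\,h(a'(v))\,a'(v)\,\sigma_0(v)
 \ge h(a(v))\,a(v)\,\sigma(v).
\]

\case{Case 3: $v\notin N\cup\{u\}$.} Now $a'(v)=a(v)$, so by~\eqref{eq:mix}
and induction it suffices to prove
\begin{equation}\label{eq:avg}
(1-q)\Lambda_0(v)+q\Lambda_1(v)\le\Lambda_a(v).
\end{equation}
Let $e\in\B(v)$, and let $\lambda$ be its term in $\Lambda_a(v)$.
\begin{itemize}
\item If $u\in e$, then $u$ is not the neck of $e$, because $v\notin N$. So
$u$ accounts for a factor $q$ in $\lambda$. Thus $e$ contributes nothing to
$\Lambda_0(v)$ and at most $\lambda/q$ to $\Lambda_1(v)$.
\item If $u\notin e$ and $e$ meets $N$, then $e$ contributes nothing to
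$\Lambda_1(v)$. By~\eqref{eq:one}, just one of its activities is divided by
$1-q$. Concavity gives $1-\ee^{-cx}\le c(1-\ee^{-x})$ for $c\ge1$ and
$x\ge0$, so $e$ contributes at most $\lambda/(1-q)$ to $\Lambda_0(v)$.
\item Otherwise $e$ contributes at most $\lambda$ to each sum.
\end{itemize}
In all cases $e$ contributes at most $\lambda$ to the left side
of~\eqref{eq:avg}. Summing over $e$ finishes the induction.\qed

\section{Proof of Theorem~\ref{thm:C4}}\label{sec:C4}

Fix $\rho\in(0,1)$. For an ordered hypergraph with activities $a$, define
\[
\mu(e)=(1+\rho)^{t(e)}\prod_{y\in e^-}a(y),
\qquad
M(v)=a(v)\prod_{e\in\B(v)}\bigl(1+\mu(e)\bigr).
\]

\begin{prop}\label{prop:product}
If $G$ is linear and Berge-$C_4$-free and $a\colon V\to(0,\infty)$, then some
random independent set satisfies
\[
\P(v\in I)\ge a(v)\bigl(1-M(v)/\rho\bigr)\qquad\text{for all }v\in V.
\]
\end{prop}

\begin{proof}
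We use induction on $|V|$, the empty case being trivial. Split $G$ with
\[
s=\min\{a(u),\rho\},\qquad q=\frac s{1+s},\qquad\text{so that}\qquad
\frac1{1-q}=1+s,
\]
and form $I$ from the sets $I_0,I_1$ given by induction. If $e$ is an edge of
$G_0$ and $k=|e\cap N|$, then Lemma~\ref{lem:linked}(1) and $s\le\rho$ give
\begin{equation}\label{eq:mu}
\mu_0(e)\le(1+s)^{|e^-\cap N|-\binom k2}\mu(e).
\end{equation}
As $\binom k2\ge k-1$, the exponent is at most $1$, and it is at most $0$ if
$m(e)\in N$ or $k=0$.

\case{Case 1: $v=u$.} Here $M(u)=a(u)$. The bound is trivial if
$a(u)\ge\rho$. Otherwise $s=a(u)$ and $q\ge s(1-s)\ge s(1-s/\rho)$.

\case{Case 2: $v\in N$.} Passing to $(G_0,a')$ multiplies $a(v)$ by $1+s$ and
removes the factor $1+\mu(\{u,v\})\ge1+s$ from $M(v)$. No other factor grows,
by~\eqref{eq:mu}. Hence $M_0(v)\le M(v)$, and
\[
\P(v\in I)\ge(1-q)\,a'(v)\bigl(1-M_0(v)/\rho\bigr)
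 \ge a(v)\bigl(1-M(v)/\rho\bigr).
\]

\case{Case 3: $v\notin N\cup\{u\}$.} At most one edge $f\in\B(v)$ contains
$u$, by linearity. At most one edge $g\in\B(v)$ avoids $u$ and meets $N$, by
Lemma~\ref{lem:linked}(2). Put $\alpha=\mu(f)$ and $\beta=\mu(g)$, with the
value $0$ for an edge that does not exist, and write
$M(v)=R(1+\alpha)(1+\beta)$. The other edges of $\B(v)$ miss $N\cup\{u\}$, so
their factors do not grow in $G_0$ or $G_1$, by Lemma~\ref{lem:linked}(1).
In $G_0$, the edge $f$ disappears and $\mu_0(g)\le\beta/(1-q)$
by~\eqref{eq:mu}. In $G_1$, the edge $g$ disappears and
$\mu_1(f\setminus\{u\})\le\alpha/a(u)\le\alpha/q$. Therefore
\begin{align*}
(1-q)M_0(v)+qM_1(v)
&\le(1-q)R\left(1+\frac\beta{1-q}\right)+qR\left(1+\frac\alpha q\right)\\
&=R(1+\alpha+\beta)\le M(v).
\end{align*}
Since $a'(v)=a(v)$, the bound follows from~\eqref{eq:mix} and induction.
\end{proof}

To obtain Theorem~\ref{thm:C4}, apply the proposition with $\rho=\eps/(r+1)$
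and the activities
\[
b(v)=(1-\eps/2)\min\bigl\{a(v),\,\delta\ee^{-\Gamma_a(v)}\bigr\}.
\]
Every edge has $t(e)\le\binom{|e|}2\le|e^-|(r+1)/2$, so
$(1+\rho)^{t(e)}\le\ee^{\eps|e^-|/2}\le(1-\eps/2)^{-|e^-|}$. Computing $\mu$
and $M$ from $b$, we get $\mu(e)\le\prod_{y\in e^-}a(y)$, and hence
\[
M(v)\le b(v)\,\ee^{\Gamma_a(v)}\le\delta=\eps\rho/2.
\]
Thus $\P(v\in I)\ge(1-\eps/2)b(v)$, and $(1-\eps/2)^2\ge1-\eps$ completes the
proof.\qed

\section{Proofs of corollaries}\label{sec:cor}

We treat the weighted and degenerate statements together. In the weighted
setting put $d_v=d_w(v)$, and in the degenerate setting put $d_v=d$. Below,
$a(v)$ will be a function of $d_v$. Order the vertices by nondecreasing
$a(v)^r/w(v)$ in the first setting, so that
$a(y)\le a(v)(w(y)/w(v))^{1/r}$ for $y\prec v$. In the second setting $a$ is
constant, and we use an order with $|\B(v)|\le d$ for all $v$. Either way,
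\begin{equation}\label{eq:load}
\Lambda_a(v)\le\Gamma_a(v)\le d_v\,a(v)^r.
\end{equation}
The bounds on $\chi_f$ follow by inverting the common lower bound on the
marginals in the second setting.

\begin{proof}[Proof of Corollary~\ref{cor:triangle}]
Take $a(v)=\ell_r(d_v)\in(0,1)$. Theorem~\ref{thm:triangle}
and~\eqref{eq:load} give $\P(v\in I)\ge F_r(d_v)$. As $x\to\infty$,
\[
\ell_r(x)\to0,\qquad
x\ell_r(x)^r\sim\frac{\log x}{r(r+1)},\qquad
\log\ell_r(x)\sim-\frac{\log x}r.
\]
Hence $F_r(x)\sim\frac r{r+1}\ell_r(x)\sim c_r(\log x/x)^{1/r}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:C4}]
Let $\theta=\eps/2$. Take $a(v)=(1-\theta)(\log d_v/(rd_v))^{1/r}$ if
$d_v\ge D$, and $a(v)=1/2$ otherwise. If $d_v\ge D$ and $D$ is large,
then~\eqref{eq:load} gives
\[
a(v)\ee^{\Gamma_a(v)}\le a(v)\,d_v^{(1-\theta)/r}
 \le(\log d_v)^{1/r}d_v^{-\theta/r}\le\frac{\theta^2}{2r+2}.
\]
So Theorem~\ref{thm:C4}, with $\theta$ in place of $\eps$, gives
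$\P(v\in I)\ge(1-\theta)a(v)$ at all these vertices, and
$(1-\theta)^2\ge1-\eps$. In the degenerate setting this holds for each fixed
$\eps$ once $d$ is large, which gives the coefficient $1+o_r(1)$.
\end{proof}

\section*{AI declaration}

This paper, including its proofs, was written by the AI system Claude.

\end{document}
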